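# Strongly tilting Koszul monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional $N$-Koszul monomial algebra, for instance a truncated path algebra or a quadratic monomial algebra. We decide when the category of finitely generated left $\Lambda$-modules of finite projective dimension is contravariantly finite. The criterion is a single identity for an integer matrix read off the quiver and the relations. When it holds, we construct all minimal approximations and the strong tilting module. Whether or not it holds, the little and big finitistic dimensions of $\Lambda$ agree, and we compute them. Finally, we show that no criterion in terms of quiver and relations alone can cover all monomial algebras: with relations of lengths $2$ and $3$, contravariant finiteness may depend on the characteristic of the base field.

## 1. Introduction and terminology

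Let $\Lambda=KQ/\langle\rho\rangle$ be a finite dimensional monomial algebra over an arbitrary field $K$. Thus $Q$ is a finite quiver and $\rho$ is a minimal set of paths of lengths at least $2$. The algebra is *$N$-Koszul* if all paths in $\rho$ have length $N$ and the following overlap condition holds [**3**, **11**]: whenever $uv$ and $vw$ belong to $\rho$ and $v$ has positive length, every subpath of $uvw$ of length $N$ belongs to $\rho$. This is automatic for quadratic relations. It is also automatic for truncated path algebras, where $\rho$ consists of all paths of length $N$.

For truncated path algebras, Dugas and Huisgen-Zimmermann [**8**] proved that the category $\mathcal P=\mathcal P^{<\infty}(\Lambda\text{-mod})$ of finitely generated left modules of finite projective dimension is contravariantly finite. They also determined the minimal approximations, the strong tilting module and the perpendicular category $\mathcal P^\perp$. Their conjecture on the tilted algebra was confirmed in [**14**]. Huisgen-Zimmermann, Nazemian and Saorín [**15**] extended this work by reducing the test for contravariant finiteness to suitable corners $e\Lambda e$. That reduction removes only vertices whose simple modules have finite projective dimension. Contravariant finiteness is also known for one-sided serial algebras [**6**, **15**] and has been characterized for string algebras [**17**]. It can fail for quadratic monomial algebras [**18**], and to our knowledge no criterion was available for that class.

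We settle the question for all $N$-Koszul monomial algebras. In fact, we only need infinitely many differentials in the minimal projective resolution of the right module $\Lambda/\operatorname{rad}\Lambda$ to be linear. This is condition (L) of Section 2.

In Section 3, we show that $\mathcal P^\perp$ consists of the modules filtered by an explicit finite set (Theorem 3.1). It follows that the little and big finitistic dimensions coincide, and we obtain their exact value (Corollary 3.3). For general monomial algebras these dimensions can be computed up to an error of $1$ [**12**] and may differ [**13**]. Equality was known in the contravariantly finite case [**16**], and the value was known for truncated path algebras [**9**]. See [**5**] for an approach to the quadratic case through Koszul duality.

Section 4 contains the main result. We write down an integer matrix $F$ of size $d=\dim_K\Lambda$, depending only on $Q$ and $\rho$, and prove that
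$$\mathcal P\ \text{is contravariantly finite}\iff F^{d+1}\mathbf 1=F^d\mathbf 1,$$
where $\mathbf 1=(1,\dots,1)$ (Theorem 4.1). Every minimal approximation that exists is obtained in $d$ rounds of universal extensions (Theorem 4.2). This yields the strong tilting module in Section 5.

One would like a criterion depending only on $Q$ and $\rho$ for every monomial algebra. In Section 6 we prove that there is none. To each finite two-dimensional simplicial complex $\Delta$ we attach a quiver with monomial relations of lengths $2$ and $3$ for which $\mathcal P$ is contravariantly finite exactly when $H_2(\Delta;K)=0$ (Theorem 6.1). By Theorem 4.1, the bound $3$ on the lengths is optimal. We do not know whether contravariant finiteness is algorithmically decidable for all monomial algebras over a fixed field. Section 7 recovers the truncated case and treats a quadratic family.

*Terminology.* Paths are composed from left to right, so that right modules are representations of $Q$. This is opposite to the convention of [**8**]. Vertices are identified with paths of length zero, and $t(p)$ is the endpoint of $p$. A *path in $\Lambda$* is a path of $Q$ with nonzero residue class. These paths form a basis $\mathcal B$ of $\Lambda$. We write $J$ for the radical, $S_e$ for the simple right module at $e$, and $D=\operatorname{Hom}_K(-,K)$.

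Unless stated otherwise, modules are finite dimensional right modules. We work with the dual $\mathcal I=D\mathcal P$, the category of such modules of finite injective dimension, and with
$$\mathcal X=\{U\mid \operatorname{Ext}^1(U,E)=0\ \text{for all}\ E\in\mathcal I\}.$$
For a set $\Theta$ of modules, $\operatorname{filt}(\Theta)$ consists of the modules having a finite filtration with factors in $\Theta$.

## 2. Prerequisites

Since $\mathcal I$ is closed under cosyzygies, $\operatorname{Ext}^j(\mathcal X,\mathcal I)=0$ for all $j\ge1$. Hence $D\mathcal X$ is the category $\mathcal P^\perp$ of left modules $M$ with $\operatorname{Ext}^{\geq 1}(\mathcal P,M)=0$. Moreover, $\mathcal X$ is closed under extensions, direct summands and kernels of epimorphisms.

An *approximation* of a module $X$ will mean a map $X\to E$ with $E\in\mathcal I$ through which every map from $X$ to an object of $\mathcal I$ factors. The duals of these maps are the right $\mathcal P$-approximations. Thus $\mathcal P$ is contravariantly finite precisely when every $X$ has an approximation. We use the following facts from [**1**], in dual form.

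**(P1)** $\mathcal P$ is contravariantly finite if and only if every simple right module has an approximation.

**(P2)** If $X$ has an approximation, it has one of least dimension, unique up to isomorphism. This *minimal* approximation is a monomorphism with cokernel in $\mathcal X$ (Wakamatsu's lemma). Conversely, every monomorphism $X\to E$ with $E\in\mathcal I$ and cokernel in $\mathcal X$ is an approximation.

**(P3)** $\mathcal P$ is contravariantly finite if and only if there is a strong tilting module ${}_\Lambda T$, that is, a tilting module in $\mathcal P^\perp$. In that case $\operatorname{add}(DT)=\mathcal I\cap\mathcal X$, and every object of $\mathcal P$ embeds into an object of $\operatorname{add}(T)$.

We also need the Auslander–Reiten formulas [**2**, IV.2.13]:
$$\operatorname{Ext}^1(Y,\tau U)\cong D\underline{\operatorname{Hom}}(U,Y),\qquad \operatorname{Ext}^1(\tau^{-1}Y,U)\cong D\overline{\operatorname{Hom}}(U,Y).$$

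The *universal extension* of $X$ by a finite family of modules $M$ is an exact sequence
$$0\to X\to X'\to\bigoplus_M M^{m_M}\to0$$
whose $m_M$ components in $\operatorname{Ext}^1(M,X)$ form a $K$-basis of that space, for each $M$. The use of such extensions to build tilting modules and approximations goes back to Bongartz [**4**] and Ringel [**19**].

Next we recall the description of syzygies over monomial algebras [**10**, **12**]. For $p\in\mathcal B$, let $A(p)$ be the set of those $q\in\mathcal B$ starting at $t(p)$ such that $pq=0$, while $pq'\ne0$ for every proper initial subpath $q'$ of $q$. There is an exact sequence
$$0\to\bigoplus_{q\in A(p)}q\Lambda\to t(p)\Lambda\to p\Lambda\to0 .$$
For any right module $X$, put $X[p]=\{x\in Xt(p)\mid xq=0\text{ for all }q\in A(p)\}$. Then $X[p]\cong\operatorname{Hom}(p\Lambda,X)$, and
$$\operatorname{Ext}^1(p\Lambda,X)\cong\operatorname{Coker}\Bigl(Xt(p)\to\bigoplus_{q\in A(p)}X[q],\ \ x\mapsto(xq)_q\Bigr).\tag{1}$$

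Let $A_1$ be the set of arrows and $A_{k+1}=\bigcup_{p\in A_k}A(p)$. For $k\ge1$, the indecomposable summands of $\Omega^k(\Lambda/J)$ are the modules $p\Lambda$ with $p\in A_k$. Call a path *persistent* if it lies in $A_k$ for infinitely many $k$. Since $\mathcal B$ is finite, $A_k$ consists of persistent paths for all large $k$.

**Lemma 2.1.** *A right module $X$, of any dimension, has injective dimension at most $k\geq 1$ if and only if $\operatorname{Ext}^1(p\Lambda,X)=0$ for all $p\in A_k$. It has finite injective dimension if and only if $\operatorname{Ext}^1(p\Lambda,X)=0$ for all persistent $p$.*

*Proof.* By Baer's criterion, $X$ has injective dimension at most $k$ exactly when $\operatorname{Ext}^{k+1}(\Lambda/J,X)=0$. Dimension shifting gives the first claim, and the second follows. ∎

**Definition 2.2.** The algebra $\Lambda$ satisfies *condition* (L) if $A_k$ consists of arrows for infinitely many $k$. Empty sets $A_k$ are allowed.

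**Lemma 2.3.** *Every $N$-Koszul monomial algebra satisfies* (L).

*Proof.* Let $\alpha$ be an arrow, $q\in A(\alpha)$ and $r\in A(q)$. Then $\alpha q\in\rho$. The path $qr$ contains a relation $vw$, where $v$ is a terminal subpath of $q$ and $w$ is an initial subpath of $r$, both of positive length. The overlap condition, applied to $\alpha q$ and $vw$, shows that $q\beta\in\rho$ for the first arrow $\beta$ of $r$. So $r=\beta$. By induction, $A_k$ consists of arrows for all odd $k$. ∎

## 3. Structure of the category $\mathcal P^{<\infty}(\Lambda\text{-mod})^\perp$

*Throughout Sections 3–5, we assume that $\Lambda$ satisfies* (L).

A *test path* is either a vertex or a persistent path $q$ for which $A(q)$ consists of arrows. At each vertex $e$, consider the sets $A(q)$ of the test paths ending in $e$. For each of these sets which is maximal under inclusion, choose one test path ending in $e$ that realizes it. Let $q_1,\dots,q_\ell$ be all the chosen paths, and put
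$$e_i=t(q_i),\qquad Z_i=A(q_i),\qquad \theta_i=q_i\Lambda\cong e_i\Lambda\Big/\bigoplus_{\beta\in Z_i}\beta\Lambda,\qquad\Theta=\{\theta_1,\dots,\theta_\ell\}.$$
Every vertex occurs among the $e_i$, possibly several times. For $p\in\mathcal B$, write $p\succeq q_i$ if $t(p)=e_i$ and every path in $A(p)$ begins with an arrow of $Z_i$.

**Theorem 3.1.** *We have $\mathcal X=\operatorname{filt}(\Theta)$. Equivalently, $\mathcal P^\perp=\operatorname{filt}(D\theta_1,\dots,D\theta_\ell)$.*

The theorem does not assume contravariant finiteness. Its proof, and those in Section 4, rest on the following lemma.

**Lemma 3.2.**

(a) *A right module $X$, of any dimension, has finite injective dimension if and only if $\operatorname{Ext}^1(\theta_i,X)=0$ for all $i$.*

(b) *Every non-surjective map into $\theta_i$ factors through a projective module.*

(c) *There is an epimorphism $p\Lambda\to\theta_i$ if and only if $p\succeq q_i$. In that case $p\mapsto q_i$ defines one, with kernel $\bigoplus_{\beta\in Z_i}p\beta\Lambda$.*

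(d) *If there is an epimorphism $\theta_j\to\theta_i$, then $j=i$.*

*Proof.* (a) Necessity follows from Lemma 2.1. For sufficiency, choose $k$ such that $A_k$ consists of persistent paths and $A_{k+1}$ consists of arrows. Every $p\in A_k$ is then a test path, so $t(p)=e_i$ and $A(p)\subseteq Z_i$ for some $i$. By (1), $\operatorname{Ext}^1(p\Lambda,X)$ is a quotient of $\operatorname{Ext}^1(\theta_i,X)=0$. Now apply Lemma 2.1.

(b) The image lies in $\theta_iJ$. The projection $e_i\Lambda\to\theta_i$ maps $\bigoplus\beta\Lambda$ isomorphically onto $\theta_iJ$, where $\beta$ runs through the arrows starting at $e_i$ which are not in $Z_i$. So the inclusion $\theta_iJ\to\theta_i$ factors through $e_i\Lambda$.

(c) Let $f:p\Lambda\to q_i\Lambda$ be onto. Then $t(p)=e_i$, and $f(p)$ is a nonzero multiple of $q_i$ plus a combination of longer paths. For $r\in A(p)$ we have $f(p)r=0$, and comparing lengths gives $q_ir=0$. Hence $r$ begins with an arrow of $Z_i$. The converse and the description of the kernel follow from the path bases.

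(d) By (c), $e_j=e_i$ and $Z_j\subseteq Z_i$. Maximality of $Z_j$ gives $j=i$. ∎

*Proof of Theorem 3.1.* Lemma 3.2(a) gives $\operatorname{filt}(\Theta)\subseteq\mathcal X$. For the converse, it suffices to show that every nonzero $U\in\mathcal X$ maps onto some $\theta_i$. The kernel then lies in $\mathcal X$, and induction on dimension applies.

Suppose that $U$ maps onto no $\theta_i$. By Lemma 3.2(b),
$$\operatorname{Ext}^1(\theta_i,\tau U)\cong D\underline{\operatorname{Hom}}(U,\theta_i)=0\quad\text{for all } i.$$
Thus $\tau U\in\mathcal I$ by Lemma 3.2(a). Since $U\in\mathcal X$, we obtain $D\underline{\operatorname{Hom}}(U,U)\cong\operatorname{Ext}^1(U,\tau U)=0$, so $U$ is projective. But a nonzero projective module maps onto some $\theta_i$, a contradiction. ∎

Define *good* paths by downward induction on length: $p\in\mathcal B$ is good if there is an index $i$ such that $p\succeq q_i$ and all nonzero paths $p\beta$ with $\beta\in Z_i$ are good.

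**Corollary 3.3. Finitistic dimensions.** *The left little and big finitistic dimensions of $\Lambda$ coincide. Their value is $0$ if all $\theta_i$ are simple. Otherwise it is the least $k\ge1$ such that all paths in $A_k$ are good.*

*Proof.* The little finitistic dimension is at most $k$ exactly when $\operatorname{Ext}^{k+1}(\Lambda/J,\mathcal I)=0$. By Theorem 3.1, this means $\Omega^k(\Lambda/J)\in\operatorname{filt}(\Theta)$, which holds for large $k$ by Lemma 2.1.

Suppose it holds for $k$, and let $M$ be an arbitrary left module of finite projective dimension. The injective dimension of $DM$ equals the flat dimension of $M$, hence its projective dimension. Lemma 3.2(a) yields $\operatorname{Ext}^1(\Omega^k(\Lambda/J),DM)=0$, so this dimension is at most $k$. The two finitistic dimensions therefore agree.

By Lemma 3.2(d), $\Lambda/J\in\operatorname{filt}(\Theta)$ if and only if all $\theta_i$ are simple. It remains to see that $p\Lambda\in\mathcal X$ if and only if $p$ is good. By Theorem 3.1, Lemma 3.2(c) and the closure properties of $\mathcal X$, we have $p\Lambda\in\mathcal X$ exactly when there is an $i$ with $p\succeq q_i$ and $p\beta\Lambda\in\mathcal X$ for all $\beta\in Z_i$. This is the recursion defining good paths. ∎

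## 4. Contravariant finiteness of $\mathcal P^{<\infty}(\Lambda\text{-mod})$

For $p\in\mathcal B$, let $c_{p,i}$ be the number of paths $u$ of positive length from $e_i$ to $t(p)$ such that $q_iu\ne0$ and $q_iur=0$ for all $r\in A(p)$. For $h\in\mathbb Z^{\mathcal B}$, put
$$m_i(h)=h_{q_i}-h_{e_i}+\sum_{\beta\in Z_i}h_\beta .$$
Define linear operators $F_i$ on $\mathbb Z^{\mathcal B}$ by
$$(F_ih)_p=c_{p,i}\,m_i(h)+\begin{cases}h_{q_i}+\sum_{\beta\in Z_i}h_{p\beta}&\text{if }p\succeq q_i,\\[2pt] h_p&\text{otherwise,}\end{cases}$$
where $h_{p\beta}=0$ if $p\beta=0$. Set $F=F_\ell\cdots F_1$ and $d=|\mathcal B|$.

**Theorem 4.1.** *Let $\Lambda$ be a monomial algebra satisfying* (L), *for example an $N$-Koszul monomial algebra. Then $\mathcal P^{<\infty}(\Lambda\text{-mod})$ is contravariantly finite in $\Lambda\text{-mod}$ if and only if*
$$F^{d+1}\mathbf 1=F^d\mathbf 1 .$$
*In particular, the answer is independent of $K$.*

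We deduce this from a statement about individual modules. Put $h(X)=(\dim X[p])_{p\in\mathcal B}$. The entries indexed by vertices form the dimension vector of $X$. Let $R_iX$ be the universal extension of $X$ by $\theta_i$, and put $RX=R_\ell\cdots R_1X$.

**Theorem 4.2.** *For any module $X$, the following conditions are equivalent:*

(i) *$DX$ has a right $\mathcal P$-approximation.*

(ii) *The chain $X\subseteq RX\subseteq R^2X\subseteq\cdots$ becomes stationary.*

(iii) $F^{d+1}h(X)=F^dh(X)$.

*When they hold, $D(R^dX)\to DX$ is the minimal right $\mathcal P$-approximation, and $h(R^dX)=F^dh(X)$.*

The main point is that no step of the chain is superfluous. The filtration argument in the next lemma parallels one used for orthogonal bricks in triangulated categories [**7**, Lemma 2.6].

**Lemma 4.3.** *Suppose that $X\subseteq E$, with $E\in\mathcal I$ and $E/X\in\mathcal X$. Then, for each $i$, the inclusion extends to a monomorphism $R_iX\to E$ with cokernel in $\mathcal X$.*

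*Proof.* We first prove the analogous claim for a single nonsplit extension
$$\xi:\quad 0\to X\to X'\to\theta_i\to0.$$
Put $U=E/X$. By Theorem 3.1, there is a filtration $0=U_0\subset\dots\subset U_n=U$ with factors in $\Theta$. Since $\operatorname{Ext}^1(\theta_i,E)=0$, the class $\xi$ is the pullback of $0\to X\to E\to U\to0$ along some $f:\theta_i\to U$. Choose such an $f$ with image in $U_k$, where $k$ is as small as possible. Then $k\ge1$, because $\xi\ne0$.

Consider the induced map $\bar f:\theta_i\to U_k/U_{k-1}$. If it is not onto, it factors through a projective module by Lemma 3.2(b). It then lifts to a map $g:\theta_i\to U_k$ which also factors through a projective module. The map $f-g$ still induces $\xi$ and has image in $U_{k-1}$, contradicting the choice of $k$.

So $\bar f$ is onto, and hence bijective by Lemma 3.2(d). Consequently, $f$ is injective and $U_k=U_{k-1}\oplus f(\theta_i)$. It follows that $U/f(\theta_i)\in\operatorname{filt}(\Theta)$. The pullback $X'$ is therefore identified with the preimage of $f(\theta_i)$ in $E$, and $E/X'\in\mathcal X$.

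Now let $\xi_1,\dots,\xi_m$ be the basis defining $R_iX$. Let $X=X_0\subset\dots\subset X_m=R_iX$ be the preimages of the partial sums in $\theta_i^m$. By Lemma 3.2(b), every endomorphism of $\theta_i$ is a scalar plus a map factoring through a projective module. Hence the kernel of $\operatorname{Ext}^1(\theta_i,X)\to\operatorname{Ext}^1(\theta_i,X_j)$ is the $K$-span of $\xi_1,\dots,\xi_j$. The extension $X_j\subset X_{j+1}$ is given by the image of $\xi_{j+1}$, so it does not split. Apply the first part $m$ times. ∎

**Lemma 4.4.** *For every module $X$, we have $h(R_iX)=F_ih(X)$.*

*Proof.* Write $h=h(X)$. By (1), the dimension $m$ of $\operatorname{Ext}^1(\theta_i,X)$ equals $m_i(h)$. The space $(q_iJ)[p]$ is spanned by the paths it contains, so $\dim\operatorname{Hom}(p\Lambda,\theta_iJ)=c_{p,i}$. Consider the exact sequence
$$0\to\operatorname{Hom}(p\Lambda,X)\to\operatorname{Hom}(p\Lambda,R_iX)\to\operatorname{Hom}(p\Lambda,\theta_i)^m\xrightarrow{\ \delta\ }\operatorname{Ext}^1(p\Lambda,X).$$
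By Lemma 3.2(b), $\delta$ vanishes on $\operatorname{Hom}(p\Lambda,\theta_iJ)^m$. If $p\not\succeq q_i$, this is the whole domain of $\delta$ by Lemma 3.2(c), and the formula follows.

Suppose $p\succeq q_i$, and let $\phi:p\Lambda\to\theta_i$ send $p$ to $q_i$. Then $\operatorname{Hom}(p\Lambda,\theta_i)=K\phi\oplus\operatorname{Hom}(p\Lambda,\theta_iJ)$. The restriction of $\delta$ to $(K\phi)^m$ is identified with $\phi^*:\operatorname{Ext}^1(\theta_i,X)\to\operatorname{Ext}^1(p\Lambda,X)$. Lemma 3.2(c) gives an exact sequence
$$0\to X[q_i]\to X[p]\to\bigoplus_{\beta\in Z_i}\operatorname{Hom}(p\beta\Lambda,X)\to\operatorname{Ker}\phi^*\to0 .$$
Thus $h_p+\dim\operatorname{Ker}\phi^*=h_{q_i}+\sum_{\beta\in Z_i}h_{p\beta}$, as required. ∎

*Proof of Theorem 4.2.* Assume (i), and let $X\to E$ be the minimal approximation. By (P2) and repeated use of Lemma 4.3, every $R^kX$ embeds into $E$. This gives (ii).

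Assume (ii), and let $E'$ be the final term of the chain. Then $\operatorname{Ext}^1(\theta_i,E')=0$ for all $i$, so $E'\in\mathcal I$. Also $E'/X\in\mathcal X$. Hence $X\to E'$ is an approximation, which gives (i). It is minimal, because $E'$ embeds into the minimal approximation by the preceding paragraph.

By Lemma 4.4, $h(R^kX)=F^kh(X)$. So $R^{k+1}X=R^kX$ if and only if $(F-1)h(X)\in\operatorname{Ker}F^k$. As $F$ has size $d$, all these kernels lie in $\operatorname{Ker}F^d$. Thus (ii) and (iii) are equivalent, and they imply $E'=R^dX$. ∎

*Proof of Theorem 4.1.* Each $p\Lambda$ has a one-dimensional top, so $h(\Lambda/J)=\mathbf 1$. Apply (P1) and Theorem 4.2 to $X=\Lambda/J$. ∎

## 5. Strong tilting modules

**Theorem 5.1.** *Suppose that $F^{d+1}\mathbf 1=F^d\mathbf 1$, and let $T$ be the basic strong tilting module in $\Lambda\text{-mod}$.*

(a) *The modules $T_i=D(R^d\theta_i)$ belong to $\operatorname{add}(T)$, and every indecomposable summand of $T$ is isomorphic to one of them.*

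(b) *$T$ fails to be strong as a right module over $\operatorname{End}_\Lambda(T)^{\mathrm{op}}$ if and only if some simple right $\Lambda$-module $S$ satisfies $\operatorname{Hom}(D\Lambda,S)=0$ and $\tau^{-1}S\in\operatorname{filt}(\Theta)$.*

*Proof.* (a) By Theorems 3.1, 4.1 and 4.2, $R^d\theta_i$ lies in $\mathcal I\cap\mathcal X=\operatorname{add}(DT)$. Conversely, let $W\in\mathcal I\cap\mathcal X$ be indecomposable. By Theorem 3.1, it has a submodule $\theta_i$ with $W/\theta_i\in\mathcal X$. The inclusion is an approximation, so the minimal approximation $R^d\theta_i$ is a nonzero summand of $W$. Hence $W\cong R^d\theta_i$.

(b) By a result of Auslander and Green [**8**, Proposition 7.1], $T$ is strong over its endomorphism ring if and only if every simple left $\Lambda$-module embeds into $T$. In view of (P3), this fails exactly when $\operatorname{Hom}(\mathcal I,S)=0$ for some simple right module $S$. Such an $S$ satisfies $\operatorname{Hom}(D\Lambda,S)=0$. Under the latter condition,
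$$\operatorname{Hom}(E,S)=\overline{\operatorname{Hom}}(E,S)\cong D\operatorname{Ext}^1(\tau^{-1}S,E)\quad\text{for all }E.$$
The claim now follows from Theorem 3.1. ∎

## 6. Dependence on the base field for general monomial algebras

We now drop condition (L). Let $\Delta$ be a finite simplicial complex of dimension $2$, with its simplices oriented. Define a quiver with vertices $a,v_{-1},v_0,v_1,v_2,v_3$, a vertex $u_\sigma$ for every simplex $\sigma$, and a vertex $w_\sigma$ for every simplex of positive dimension. Its arrows are
$$\gamma:a\to a,\qquad\pi:a\to v_3,\qquad\omega:v_3\to v_{-1},\qquad\beta_k:v_k\to v_{k-1}\quad(0\le k\le3),$$
and, for each $k$-simplex $\sigma$,
$$\pi_\sigma:a\to u_\sigma,\qquad\epsilon_\sigma:u_\sigma\to v_k,\qquad\delta_\sigma:v_{k-1}\to w_\sigma\quad(\text{the last only if }k\ge1).$$
The relations are:

- $\gamma^2$, $\gamma\pi$, $\pi\beta_3$, and $\beta_k\beta_{k-1}$ for $1\le k\le3$;
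- $\gamma\pi_\sigma$ and $\pi_\sigma\epsilon_\sigma\beta_k$ for each $k$-simplex $\sigma$, and also $\epsilon_\sigma\beta_k\delta_\sigma$ if $k\ge1$;
- $\epsilon_\sigma\delta_\kappa$ whenever $\sigma$ is a face of $\kappa$ of codimension one.

Let $\Lambda$ be the resulting $K$-algebra. Every path of length $3$ in $\Lambda$ ends in a sink, so $J^4=0$.

**Theorem 6.1.** *The category $\mathcal P^{<\infty}(\Lambda\text{-mod})$ is contravariantly finite if and only if $H_2(\Delta;K)=0$.*

Taking for $\Delta$ a triangulation of a disk attached to a circle by a map of degree $n$, we obtain:

**Corollary 6.2.** *For each $n\ge2$, there is a quiver with monomial relations of lengths $2$ and $3$ whose algebra over $K$ has a strong tilting left module if and only if $n\ne0$ in $K$.*

To prepare the proof, we describe $\mathcal I$. The persistent paths are those obtained from $\gamma$ by iterating $A(-)$. The set $A(\gamma)$ consists of all arrows starting at $a$, and
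$$A(\pi)=\{\beta_3\},\quad A(\pi_\sigma)=\{\epsilon_\sigma\beta_k\},\quad A(\epsilon_\sigma\beta_k)=\{\beta_{k-1},\delta_\sigma\},\quad A(\beta_k)=\{\beta_{k-1}\},$$
the last two for $k\ge1$. The remaining persistent paths end in sinks and generate projective modules. Put
$$\begin{aligned}\mathcal Y_k&=\{\pi_\sigma\Lambda\mid\dim\sigma=k\}&&(k=0,1,2),\\ \mathcal W_k&=\{\epsilon_\sigma\beta_k\Lambda\mid\dim\sigma=k\}&&(k=1,2),\\ \mathcal W_3&=\{\beta_3\Lambda\}=\{S_{v_2}\}.\end{aligned}$$
We order these six *blocks* as $\mathcal Y_0,\mathcal W_1,\mathcal Y_1,\mathcal W_2,\mathcal Y_2,\mathcal W_3$. Their members lie in $\mathcal X$, as do $\pi\Lambda$ and $\gamma\Lambda=S_a$.

Call $X$ *adapted* if $\operatorname{Ext}^1(M,X)=0$ for $M=\pi\Lambda$ and for all $M$ in the blocks. By (1), the condition for $\pi\Lambda$ says that $Xv_3\beta_3=X[\beta_3]$. The conditions for the blocks involve neither $Xa$ nor $Xv_3$, and they imply the corresponding conditions for $\beta_1\Lambda$ and $\beta_2\Lambda$. By Lemma 2.1, $X\in\mathcal I$ if and only if $X$ is adapted and $\operatorname{Ext}^1(S_a,X)=0$.

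For an adapted module $X$ with injective envelope $I$, let $X^+/X$ be the largest submodule of $I/X$ all of whose composition factors are $S_a$. Then $\operatorname{Hom}(S_a,I/X^+)=0$, whence $\operatorname{Ext}^1(S_a,X^+)=0$. As $X^+$ and $X$ agree away from $a$, we get
$$X^+\in\mathcal I\qquad\text{and}\qquad X^+/X\in\mathcal X.\tag{2}$$

Suppose that $M$ lies in $\mathcal Y_k$ or $\mathcal W_{k+1}$, and that $M'$ lies in the same block as $M$ or in a later one. Then $M'v_{k-1}=0$, and $M'w_\kappa=M'\delta_\kappa$ for all $\kappa$. So (1) gives $\operatorname{Ext}^1(M,M')=0$.

For any $X$, let $G(X)$ result from the universal extensions by the six blocks, taken in order. By the vanishing just noted, each step kills $\operatorname{Ext}^1(M,-)$ for the members $M$ of its block, and later steps preserve this. Thus $\operatorname{Ext}^1(M,G(X))=0$ for all $M$ in the blocks. The quotient $G(X)/X$ lies in $\mathcal X$ and vanishes at $a$, $v_3$ and $v_{-1}$.

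Let $S=Ks$ be the simple projective module at $v_{-1}$. Put $G=G(S)$ and
$$H=G[\beta_3]=\{x\in Gv_2\mid x\beta_2=0\}.$$

**Lemma 6.3.** *We have $H\cong H_2(\Delta;K)$, and every endomorphism of $G$ which vanishes on $S$ vanishes on $H$.*

*Proof.* Let $G_k$ be the module obtained after the step $\mathcal Y_k$. We show by induction that, as $\sigma$ runs through the $k$-simplices:

- $G_ku_\sigma$ is one-dimensional, with a generator $y_\sigma$ such that the elements $[\sigma]=y_\sigma\epsilon_\sigma$ form a basis of $G_kv_k$;
- $[\sigma]\beta_k$ is the simplicial boundary $\partial[\sigma]$, where $\partial[\sigma]=s$ for $k=0$;
- for each $(k+1)$-simplex $\kappa$, the elements $[\sigma]\delta_\kappa$ with $\sigma\not\subset\kappa$ are linearly independent.

Let $X$ be the module just before the step $\mathcal Y_k$. It vanishes at $v_k$ and at all the vertices $u_\sigma$ and $w_\kappa$ in question. By (1), $\operatorname{Ext}^1(\pi_\sigma\Lambda,X)=X[\epsilon_\sigma\beta_k]$. Suppose this space equals $K\partial[\sigma]$. Then the step adjoins one copy of each $\pi_\sigma\Lambda$, with a generator $y_\sigma$ satisfying $y_\sigma\epsilon_\sigma\beta_k=\partial[\sigma]$, and all three assertions follow. For $k=0$ the supposition is clear.

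Now assume the assertions for some $k\le1$, and let $\kappa$ be a $(k+1)$-simplex. The space $G_k[\epsilon_\kappa\beta_{k+1}]$ is the intersection of the kernels of $\beta_k$ and $\delta_\kappa$. It consists of the reduced cycles supported on the faces of $\kappa$, so it equals $K\partial[\kappa]$.

The members of $\mathcal W_{k+1}$ have endomorphism ring $K$, and there are no nonzero maps between distinct members. Hence, for $W\in\mathcal W_{k+1}$, the connecting map obtained by applying $\operatorname{Hom}(W,-)$ to the universal extension by this block is bijective. That extension therefore leaves $\operatorname{Hom}(W,-)$ unchanged. This proves the supposition for $k+1$.

The same argument for $\mathcal W_3$ gives $H=G_2[\beta_3]$. This is the space of $2$-cycles, which is $H_2(\Delta;K)$.

Finally, let $f$ be an endomorphism of $G$ with $f(s)=0$. Since $Gu_\sigma=Ky_\sigma$, we have $f(y_\sigma)=c_\sigma y_\sigma$ for scalars $c_\sigma$. By induction on $\dim\sigma$, we get $c_\sigma\partial[\sigma]=f(\partial[\sigma])=0$, so $c_\sigma=0$. Thus $f$ kills every $[\sigma]$, and hence $H$. ∎

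*Proof of Theorem 6.1.* Suppose first that $H=0$. Then $G$ is adapted, so $S\to G^+$ is an approximation by (2) and (P2).

Let $S'$ be any other simple module, and let $X$ be the universal extension of $G(S')$ by $\pi\Lambda$. The subspace $Xv_{-1}$ is a submodule isomorphic to $S^m$ for some $m$. The quotient $X/S^m$ agrees with $G(S')$ away from $v_3$, and satisfies the condition for $\pi\Lambda$ by construction. It is therefore adapted. Let $X'$ be the pushout of $S^m\to X$ and $S^m\to G^m$. As an extension of $X/S^m$ by $G^m$, it is adapted as well. Moreover, $X'/X\cong(G/S)^m$ and $X/S'$ lie in $\mathcal X$. Hence $S'\to(X')^+$ is an approximation. By (P1), $\mathcal P$ is contravariantly finite.

Now suppose that $0\ne z\in H$, and choose a linear form $\lambda$ on $H$ with $\lambda(z)=1$. Assume that $S$ has an approximation $\iota:S\to E$. For any $n\geq 1$, let $V=K^n$, and let $\nu$ be an operator on $V$ with a cyclic vector $x_0$. Enlarge the module $V\otimes_K G$ to a module $X$ by placing a copy of $V\otimes H$ at $v_3$. Let $\beta_3$ act as the inclusion $V\otimes H\to V\otimes Gv_2$, and put
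$$(x\otimes z')\omega=\lambda(z')\,\nu(x)\otimes s\qquad(x\in V,\ z'\in H).$$
The relations hold and $X$ is adapted. So there is a map $f:E\to X^+$ with $f\iota(s)=x_0\otimes s$.

We claim that $V'=\{x\in V\mid x\otimes s\in f(Ev_{-1})\}$ is stable under $\nu$. Let $x\otimes s=f(b)$ with $b\in Ev_{-1}$. Since $G/S\in\mathcal X$, the map $s\mapsto b$ extends to $g:G\to E$. As $G$ vanishes at $a$ and $v_3$, the composite $fg$ takes values in $V\otimes G$. It agrees on $S$ with the map $y\mapsto x\otimes y$. Lemma 6.3, applied to each component of the difference, gives $fg(z)=x\otimes z$.

Because $E$ is adapted, $g(z)=y\beta_3$ for some $y\in Ev_3$. Since $\beta_3$ acts injectively on $Xv_3$, we get $f(y)=x\otimes z$. Hence $f(y\omega)=\nu(x)\otimes s$, proving the claim.

As $x_0\in V'$, it follows that $V'=V$. Thus $\dim E\ge n$ for every $n$, which is impossible. ∎

## 7. Examples

**Example 7.1. Truncated path algebras.** Let $\rho$ consist of all paths of length $N$. Then $A_{2k}$ consists of the terminal subpaths of length $N-1$ of the paths of length $kN$ in $Q$. So $\Theta$ consists of the simple modules at the vertices reachable from an oriented cycle, and the indecomposable projectives at the other vertices. In the convention of [**8**], the former vertices are the precyclic ones.

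A universal extension by a simple module does not change the socle, and one by a projective module is trivial. Hence all $R^kX$ embed into the injective envelope of $X$, and the chain becomes stationary. This recovers the contravariant finiteness asserted in [**8**, Theorem 4.1]. Theorems 3.1 and 5.1(a) specialize to the descriptions of $T^\perp$ and of the summands of $T$ in [**8**, Theorems 6.1 and 5.3].

**Example 7.2.** Let $Q$ have vertices $1,2$, loops $\alpha$ at $1$ and $\alpha'$ at $2$, arrows $\beta_1,\dots,\beta_n:1\to2$, and an arrow $\gamma:2\to1$. Let $\rho$ consist of all paths of length $2$ except $\alpha\beta_1$ and $\gamma\beta_1$. Both simple left modules have infinite projective dimension, so the corner reduction of [**15**] removes no vertex.

We may take $q_1=\alpha$ and $q_2=\alpha'$, with $Z_1=\{\alpha,\beta_2,\dots,\beta_n\}$ and $Z_2=\{\alpha',\gamma\}$. All arrows are good and $\theta_1$ is not simple. So both left finitistic dimensions equal $1$.

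Every $p\Lambda$ is isomorphic to $e_1\Lambda$, $e_2\Lambda$, $\theta_1$ or $\theta_2=S_2$. Write $(x_1,x_2,y,z)$ for the corresponding entries of $h$. Then
$$m_1=2y+(n-1)z-x_1,\qquad m_2=y+2z-x_2.$$
The operator $F_1$ adds $m_1\cdot(1,1,0,1)$, and $F_2$ adds $m_2\cdot(0,1,0,0)$. Therefore $m_1(F^k\mathbf 1)=n(n-1)^k$, and $\mathcal P$ is not contravariantly finite for $n\ge2$.

For $n=1$, we have $F\mathbf 1=F^2\mathbf 1=(2,5,1,2)$, so $\mathcal P$ is contravariantly finite. The two indecomposable summands of the strong tilting module have dimension vectors $(2,5)$ and $(0,2)$.
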